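# Proof of a supercounterfluid phase of two-component interacting bosons in two- and three-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical calculations [S. He *et al.*, Phys. Rev. B **111**, 235110 (2025)] indicate that the two-component extended Bose-Hubbard chain has a supercounterfluid phase at densities $\rho_A=\rho_B=1/2$. We prove that the hard-core version of this model has such a phase, with true long-range order, in every dimension $d\ge2$. The phase contains an open set of hopping and interaction parameters at strong intercomponent repulsion. There the counterflow correlations are long ranged and the particle-flipping gap closes. The single-particle and two-particle gaps stay open, and the corresponding correlations decay exponentially. For equivalent components we exclude density-wave order, and for $d\ge3$ we show that the counterflow order survives at positive temperature. The main tool is an infrared bound for a composite operator whose exchange is generated only by virtual hopping. For $d=2$ we use a recent computer-assisted bound on the Heisenberg antiferromagnet.

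## I. INTRODUCTION

Bosons in an optical lattice can form a superfluid (SF) or a Mott insulator [1]. For a single component of hard-core bosons at half filling, both states have been established rigorously, the insulator in a staggered potential [2,3].

A mixture of two components can be insulating and superfluid at once. In the supercounterfluid (SCF) of Kuklov and Svistunov [4], the total density is frozen while the relative phase of the components is ordered. This phase has been studied through effective spin models and variational states [5] and by quantum Monte Carlo simulations [6]. It has also been observed with ultracold atoms [7].

Following an experiment with dipolar excitons [8], He *et al.* [9] studied the two-component extended Bose-Hubbard model (EBHM) on chains of a few hundred sites. They found an SCF with algebraic correlations and no density-wave (DW) order at $\rho_A=\rho_B=1/2$, and they expected their ordered phases to persist in two dimensions. A later tensor-network study of the hard-core model on the square lattice, at other parameters, did not report an SCF [10].

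To our knowledge, an SCF phase has not been proved to exist in any Bose-Hubbard model. The exact polarization of bosons with component-independent interactions [11] concerns only the SU(2)-symmetric point. Infrared bounds [12] give long-range order in spin models [2,13,14], now including the square-lattice Heisenberg antiferromagnet [15]. They do not directly cover the bosons, because arbitrarily small corrections to a gapless spin model can matter at long distances. The closest result is the multiscale proof of Néel order in the fermionic Hubbard model by Mishra and Senthilkumar [16], which uses SU(2) symmetry and fermionic determinants. Hard-core bosons present a further difficulty: at equal hoppings, the SCF and the DW are degenerate in second-order perturbation theory.

In this work we prove that the hard-core EBHM has an SCF phase for all $d\ge2$. We obtain an infrared bound for the counterflow operator by replacing the shifts of the usual Gaussian domination with squeezing transformations. We then show that exchanges of bosons around plaquettes select the SCF over the DW.

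Section II defines the model and lists the results that we quote. Section III A states and proves the ground-state theorem. Section III B treats positive temperature and attractive interactions, and Sec. IV gives our conclusions.

## II. MODEL AND METHOD

We work on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even and $N=L^d$ sites. As in Ref. [10], each component is hard core, so a site has the states $|0\rangle,|A\rangle,|B\rangle$ and $|D\rangle=|AB\rangle$. The on-site intercomponent repulsion $U_C=1$ is the unit of energy. With $m_{i\sigma}=n_{i\sigma}-\frac12$ and $q_i=m_{iA}+m_{iB}$, the Hamiltonian is

$$
H=-\sum_{\langle ij\rangle\sigma}t_\sigma(b^\dagger_{i\sigma}b_{j\sigma}+\text{h.c.})+\frac12\sum_iq_i^2+\sum_{\langle ij\rangle\sigma\sigma'}\mathbb V_{\sigma\sigma'}m_{i\sigma}m_{j\sigma'},\qquad
\mathbb V=\begin{pmatrix}V_A&V_C\\V_C&V_B\end{pmatrix}.\tag{1}
$$

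Up to chemical potentials and a constant, this is the model of Ref. [9] at $U_A=U_B=\infty$. We assume that $t_A,t_B>0$ and that $\mathbb V$ is positive semidefinite.

The *symmetric model* has $t_A=t_B=t$ and $V_A=V_B=V_C=V$. We write it as

$$
H_{\rm sym}=H^0+\sum_eT_e,\qquad H^0=\frac12\sum_iq_i^2+V\sum_{\langle ij\rangle}q_iq_j,
$$

where $T_e$ is the hopping on the bond $e$. We fix $0\le V<1/(4d)$, so that $H^0\ge\frac14\sum_iq_i^2$. A Hamiltonian (1) is *$\delta$-close* if each of its five parameters is within $\delta$ of its symmetric value. Constants $C$ depend only on $d$ and $V$ unless stated otherwise.

Let $S^+=S^x+iS^y=b_A^\dagger b_B$ and $S^z=(n_A-n_B)/2$. We use the diagnostics of Ref. [9]:

$$
C^\sigma_{\rm SF}(r)=\langle b^\dagger_{0\sigma}b_{r\sigma}\rangle,\quad
C_{\rm SCF}(r)=\langle S_0^+S_r^-\rangle,\quad
C_{\rm PSF}(r)=\langle b^\dagger_{0A}b^\dagger_{0B}b_{rA}b_{rB}\rangle,
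$$

where PSF denotes the paired superfluid. The counterflow order parameter and the DW structure factor are

$$
O_{\rm SCF}=\frac1N\sum_rC_{\rm SCF}(r),\qquad S_k^\sigma=\frac1N\sum_re^{ik\cdot r}\langle m_{0\sigma}m_{r\sigma}\rangle .
$$

Let $E(v)$ be the lowest energy with particle numbers $(N_A,N_B)=(N/2,N/2)+v$. The gaps $\Delta_s^A,\Delta_s^B,\Delta_p,\Delta_f$ equal $E(v)+E(-v)-2E(0)$ for $v=(1,0),(0,1),(1,1),(1,-1)$, respectively.

We compare the bosons with the spin-$\frac12$ Hamiltonian

$$
H_S=\sum_eh_e,\qquad h_{ij}=-S_i^xS_j^x-S_i^yS_j^y+S_i^zS_j^z ,
$$

whose ground energy is $E_S$. A rotation by $\pi$ about $z$ on one sublattice turns it into the Heisenberg antiferromagnet.

A *minimizer* of a Hamiltonian is a translation-invariant state on $\mathbb Z^d$ of minimal energy density. Almost every ergodic component of a minimizer is again a minimizer. We put $\gamma(k)=d^{-1}\sum_\nu\cos k_\nu$ and $\varepsilon(k)=2d[1-\gamma(k)]$, and $dk$ is the normalized measure on the Brillouin zone.

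We quote four results.

**(Q1)** [12,13] For every real function $a$ on $\Lambda$,
$$H_S-E_S\ge\sum_{\langle ij\rangle}\big[(a_i-a_j)(S_i^x-S_j^x)-\tfrac12(a_i-a_j)^2\big].$$

**(Q2)** [2,18] The integral $I_d=\int\max(\gamma,0)\sqrt{(1+\gamma)/(1-\gamma)}\,dk$ satisfies $I_3<0.351$. Its integrand is convex in $\gamma$, so Jensen's inequality gives $I_d\le I_3$ for $d\ge3$.

**(Q3)** (Corollary 1.3 of Ref. [16], based on the computer-assisted theorem of Ref. [15].) In every minimizer $\omega$ of the spin-$\frac12$ Heisenberg antiferromagnet on $\mathbb Z^2$, the spatial mean of $(-1)^{r}\omega(\mathbf S_0\cdot\mathbf S_r)$ is at least $3\times0.00076$.

**(Q4)** [19] On a 2-connected bipartite graph that is not a cycle, the sliding puzzle with one blank realizes every even permutation of the tiles.

## III. ANALYTICAL RESULTS

### A. Ground state at half filling

#### 1. Supercounterfluid

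Let $|r|$ be the graph distance, and define

$$
\kappa=\frac12-\frac d2\,(V_A+V_B+2|V_C|),\qquad
\lambda=2d\Big(\max_\sigma t_\sigma+\sqrt{t_A^2+t_B^2}\Big),\qquad \varrho=\frac\lambda\kappa .
$$

**Theorem 1.** *Let $d\ge2$ and $0\le V<1/(4d)$. There is $t_0>0$ such that for each $0<t<t_0$ there are $\delta>0$ and $L_0$ with the following property. For every $\delta$-close Hamiltonian and every even $L\ge L_0$, the ground state at $\rho_A=\rho_B=1/2$ satisfies:*

*(a) $O_{\rm SCF}\ge0.0015$ if $d=2$, and $O_{\rm SCF}\ge0.02$ if $d\ge3$.*

*(b) $0\le\Delta_f\le C/L^d$.*

*(c) $\lambda<\kappa$, and*
$$\Delta_s^\sigma\ge2(\kappa-\lambda),\qquad\Delta_p\ge4(\kappa-\lambda),\tag{2}$$
$$0\le C^\sigma_{\rm SF}(r)\le\frac{2\varrho^{|r|}}{1-\varrho},\qquad0\le C_{\rm PSF}(r)\le\frac{\varrho^{2|r|}}{(1-\varrho)^2}.\tag{3}$$

*(d) In the symmetric model, $\max_kS_k^\sigma\to0$ as $L\to\infty$.*

The $\delta$-close Hamiltonians contain an open set of parameters $(t_A,t_B,V_A,V_B,V_C)$, so (a)–(c) include inequivalent components.

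Lemmas 1 and 2 below prove (c). Lemmas 3 and 4 relate the order at small fixed $t$ to the order in a minimizer of $H_S$. Lemmas 5 and 6 show that this order has a component in the counterflow plane.

#### 2. Uniqueness of the ground state

Write $b_\sigma^\dagger=X_\sigma+iY_\sigma$. Let $\theta$ be the antilinear automorphism of the one-site operators with $\theta(b_\sigma)=b_\sigma^\dagger$. It fixes $X_\sigma$, $Y_\sigma$ and $q^2$, reverses $m_\sigma$, and conjugates traces. Define six Hermitian operators by

$$
(C_1,C_2)=\sqrt{2t_A}\,(X_A,Y_A),\quad(C_3,C_4)=\sqrt{2t_B}\,(X_B,Y_B),\quad(C_5,C_6)=(m_A,m_B)\,\mathbb V^{1/2}.
$$

Then

$$
H=\frac12\sum_iq_i^2-\sum_{\langle ij\rangle}\sum_{\alpha=1}^6C_{i\alpha}\,\theta(C_{j\alpha}).\tag{4}
$$

**Lemma 1.** *On the full Hilbert space, $H$ has a unique ground state $\Psi$, and it has $N_A=N_B=N/2$.*

*Proof.* We follow Refs. [20,3]. Cut the torus into two halves, and identify one with the conjugate of the other through reflection and $\theta$. A vector becomes a matrix $c$, and $H$ acts as
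$$c\mapsto H'c+cH'-\sum C_{i\alpha}\,c\,C_{i\alpha}.$$
Here $H'$ is the Hamiltonian of one half, and $i$ runs over its two boundary layers.

The ground space is spanned by Hermitian matrices. For such a matrix $c$, replacing it by $|c|$ does not raise the energy. Thus $|c|\pm c$ are positive semidefinite elements of the ground space.

The eigenvalue equation shows that the kernel of a semidefinite ground state is invariant under all $C_{i\alpha}$, and then under $H'$. These operators generate all matrices. Indeed, the $C_{i\alpha}$ generate the operators on the boundary layers. The partial trace of $b_{i\sigma}H'$ over the layers already generated then gives $b_\sigma$ on the next layer.

Every Hermitian ground state is therefore definite. Two definite matrices cannot be orthogonal, which proves uniqueness. A definite matrix also overlaps with the identity matrix, which represents a state with $N_A=N_B=N/2$. ∎

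Ground-state expectations are thus the limits $\beta\to\infty$ of expectations in the Gibbs state $e^{-\beta H}/Z$.

#### 3. Mott gaps and exponential decay

Related bounds are known for the fermionic Hubbard model [17] and for one bosonic component in a staggered potential [3].

**Lemma 2.** *In any dimension, if $\lambda<\kappa$, then (2) holds, and (3) holds at every temperature.*

*Proof.* Expand $G(r,\tau)=\langle b_{r\sigma}(\tau)b^\dagger_{0\sigma}\rangle$ in the hopping. This gives a sum over occupation histories with nonnegative weights.

Orient each time interval that a site spends in $|D\rangle$ forward, and each interval spent in $|0\rangle$ backward. A hop moves a doublon, moves a hole, or creates or annihilates a doublon-hole pair. In each case it joins the head of one interval to the tail of another. The intervals therefore form closed loops and exactly one open path from the source to the sink.

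Fix this path. Let $\ell$ be its total duration, and let $\Sigma(\tau)$ be the set of sites it occupies at time $\tau$. The on-site energy of these sites and the interactions on bonds touching them give a factor of at most $e^{-\kappa\ell}$. Summing over the rest of the history gives
$$\operatorname{Tr}\prod_lM_l\,e^{-\tau_lH_{\Lambda\setminus\Sigma_l}},\qquad\sum_l\tau_l=\beta .$$
Each $M_l$ moves, inserts or removes singly occupied sites. Its norm is:

- at most $\max_\sigma t_\sigma$ at a hop that keeps the orientation;
- $\sqrt{t_A^2+t_B^2}$ at a hop that reverses the orientation;
- one at the source and at the sink.

Moreover, $Z_{\Lambda\setminus\Sigma}\le Z$. To see this, place an equal mixture of $A$ and $B$ independently on each site of $\Sigma$. This adds entropy and no energy. By Hölder's inequality for traces, the trace above is at most $Z\prod_l\|M_l\|$.

A path has $n\ge|r|$ hops and duration $\ell\ge\min(\tau,\beta-\tau)$. We sum over its initial orientation and over the direction and type of each hop, and integrate over the first $n$ durations. For $0\le\mu<\kappa-\lambda$ this gives

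$$
G(r,\tau)\le2e^{-\mu\min(\tau,\beta-\tau)}\sum_{n\ge|r|}\Big(\frac{\lambda}{\kappa-\mu}\Big)^n.\tag{5}
$$

The source $b_A^\dagger b_B^\dagger$ emits two paths with prescribed initial orientations, and both end at the sink. The same argument bounds its correlation by the square of (5) without the factor 2. Taking $\tau=\mu=0$ proves (3).

By the Perron-Frobenius theorem, the lowest state of each particle-number sector is strictly positive. Hence $b^\dagger_{0\sigma}\Psi$ and $b^\dagger_{0A}b^\dagger_{0B}\Psi$ overlap with the lowest states of their sectors. Letting $\beta\to\infty$ and then $\tau\to\infty$ shows that the addition energies are at least $\mu$ and $2\mu$. Particle-hole symmetry gives the same removal energies, and $\mu\uparrow\kappa-\lambda$ gives (2). ∎

#### 4. Energy at strong coupling

From now on $t$ is small. A state is *admissible* if it is the ground state, or a Gibbs state with $\beta\ge t^{-2}$, of a $t^3$-close Hamiltonian. We put $J=4t^2/(1-V)$ and denote the ground energy of $H_{\rm sym}$ by $E_{\rm sym}$.

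**Lemma 3.** *We have $E_{\rm sym}\le J(E_S-dN/4)+Ct^3N$. In every admissible state,*
$$\langle q_i^2\rangle\le Ct^2,\qquad\langle H_S\rangle\le E_S+C\big[t+(\beta t^2)^{-1}\big]N.\tag{6}$$

*Proof.* On a bond, let $|\Phi\rangle=|A,B\rangle+|B,A\rangle$. Then $T_e=T_e^++T_e^-+T_e^0$, where $T_e^-=(T_e^+)^\dagger$ and

$$
T_e^+=-t\big(|0,D\rangle+|D,0\rangle\big)\langle\Phi|,\qquad
T_e^0=-t\sum_{s=A,B}\big(|s,0\rangle\langle0,s|+|s,D\rangle\langle D,s|+\text{h.c.}\big).\tag{7}
$$

Let $P_e$ project onto single occupancy of both ends of $e$. Then $T_e^-T_e^+=4t^2(P_e/4-h_e)$.

For the upper bound, let $\phi$ be a ground state of $H_S$ and put $Q=-\sum_e(T_e^+-T_e^-)/(1-V)$. Expand $e^{-Q}H_{\rm sym}e^{Q}$ to second order in $t$. The remainder has norm at most $Ct^3N$. The expectation of the retained terms in $\phi$ is $-\sum_e\|T_e^+\phi\|^2/(1-V)=J(E_S-dN/4)$.

An admissible state has
$$\langle H_{\rm sym}\rangle\le E_{\rm sym}+(Ct^3+\beta^{-1}\ln4)N.\tag{8}$$
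Since $P_eT_eP_e=0$, we have $|\langle T_e\rangle|\le Ct\langle q_i^2\rangle^{1/2}$. With $H^0\ge\frac14\sum q_i^2$, this gives $\langle q_i^2\rangle\le Ct^2$.

Let $R_e$ project onto single occupancy of all other sites adjacent to $e$. Let $\Pi_e$ be $R_e$ times the projector onto $|0,D\rangle$ and $|D,0\rangle$. Every connected cluster of sites with $q\ne0$ has nonnegative energy, so $H^0\ge(1-V)\sum_e\Pi_e$.

The expectations of $T_e^0$ and $(1-R_e)T_e^\pm$ are at most $Ct\langle q_i^2\rangle\le Ct^3$ in modulus. Since $R_eT_e^+=\Pi_eT_e^+$, completing a square gives
$$(1-V)\Pi_e+R_e(T_e^++T_e^-)\ge-T_e^-T_e^+/(1-V).$$
Thus $\langle H_{\rm sym}\rangle\ge J(\langle H_S\rangle-dN/4)-Ct^3N$. Comparison with (8) proves (6). ∎

#### 5. Infrared bound for the counterflow

Define a positive measure $\nu$ by $\langle S_0^xS_r^x\rangle=\int e^{ik\cdot r}d\nu(k)$. On the torus, $\nu(\{0\})=O_{\rm SCF}/2$. Energy estimates cannot distinguish weight at $k=0$ from weight at very small $k$, so a separate bound is needed.

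**Lemma 4.** *Consider an admissible state, with $\beta=\infty$ if $d=2$. Uniformly in $L$ and $0<p<1$,*
$$\nu(\{0<|k|<p\})\le C\Big(p^{d-1}+\frac{p^{d-2}}{\beta t^2}+t^2\Big).\tag{9}$$

Infrared bounds for bilinears are known in strongly coupled gauge theory, where integrating out the gauge field makes their interaction explicit [21]. The Hamiltonian (1) contains no such interaction.

*Proof.* We work at finite $\beta$ and obtain the ground state as a limit.

*Step 1: a Fock space on each bond.* Let $\xi$ be a finite set of marks $(\tau,\alpha)\in[0,\beta)\times\{1,\dots,6\}$. With $\mathcal T$ denoting time ordering, define the one-site trace

$$
f(\xi)=\operatorname{Tr}\,\mathcal T\Big[e^{-\frac12\int_0^\beta q^2d\tau}\prod_{(\tau,\alpha)\in\xi}C_\alpha(\tau)\Big].
$$

Expanding (4) in the bond terms gives

$$
Z=\int\prod_ed\xi_e\prod_{i\ \rm even}f\Big(\bigcup_{e\ni i}\xi_e\Big)\prod_{j\ \rm odd}\overline{f\Big(\bigcup_{e\ni j}\xi_e\Big)}=\langle\Omega_{\rm odd},\Omega_{\rm even}\rangle .
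$$

Here $\int d\xi=\sum_n\frac1{n!}\sum_{\alpha_1\dots\alpha_n}\int d^n\tau$, and $\Omega_{\rm even}$ and $\Omega_{\rm odd}$ are the products of $f$ over the two sublattices.

The space $L^2(d\xi_e)$ is a bosonic Fock space, with annihilation operators $(c_\alpha(\tau)F)(\xi)=F(\xi\cup\{(\tau,\alpha)\})$. In a normal-ordered matrix element, $c_\alpha(\tau)$ inserts $C_\alpha(\tau)$ at the even end of the bond. Its adjoint inserts $\theta(C_\alpha)(\tau)$ at the odd end. Since $|f(\xi)|\le4C^{|\xi|}$, both vectors lie in the domain of every power of the number operator.

*Step 2: squeezing.* A small number $\tau_0$, depending only on $d$, will be fixed in Step 3. Let $K$ be the $\beta$-periodic function equal to $1/(2\tau_0)$ for $|\tau|\le\tau_0$ and to zero elsewhere in the period. On each bond put

$$
\Gamma=\iint K(\tau-\tau')\big[c_1(\tau)c_3(\tau')+c_2(\tau)c_4(\tau')\big]d\tau\,d\tau'.
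$$

The kernel is square integrable, so $e^{a(\Gamma^\dagger-\Gamma)}$ is unitary for real $a$. For real numbers $a_e$, define
$$Z(a)=\Big\langle\Omega_{\rm odd},\exp\Big[\sum_ea_e(\Gamma_e^\dagger-\Gamma_e)\Big]\Omega_{\rm even}\Big\rangle .$$
We claim that $|Z(a)|\le Z$.

Cut the torus into mirror halves by planes through bonds, and apply the Cauchy-Schwarz inequality in the Fock spaces of the cut bonds. The unitaries on those bonds drop out of the norms. Reflection exchanges the sublattices, so the complex conjugate of a half is its mirror image with $a_e\to-a_e$. Therefore
$$|Z(a)|^2\le Z(a')Z(a''),$$
where $a'$ and $a''$ vanish on the cut and are the odd extensions of $a$ from the two halves.

As in Ref. [12], let each $a_e$ range over a finite symmetric set containing zero. Choose a maximizer of $|Z(a)|$ with as many zero entries as possible. If some $a_e\neq0$, cut through $e$. Then $a'$ and $a''$ are also maximizers, and one of them has more zero entries. This contradiction proves the claim.

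Put $\Gamma_a=\sum_ea_e\Gamma_e$. Expanding the claim to second order in $a$ and normal ordering gives

$$
\operatorname{Re}\langle\Omega_{\rm odd},:\!(\Gamma_a^\dagger-\Gamma_a)^2\!:\Omega_{\rm even}\rangle\le\sum_ea_e^2\operatorname{Re}\langle\Omega_{\rm odd},[\Gamma_e,\Gamma_e^\dagger]\Omega_{\rm even}\rangle .\tag{10}
$$

The commutator is
$$[\Gamma,\Gamma^\dagger]=\frac\beta{\tau_0}+\sum_{\alpha\le4}\iint(K*K)(\tau-\tau')\,c_\alpha^\dagger(\tau)c_\alpha(\tau')\,d\tau\,d\tau'.$$
By Hölder's inequality, a time-ordered correlation is bounded by the product of the operator norms. The right side of (10) is thus at most $C\beta Z\sum_ea_e^2$.

Now let $P(\tau)=e^{\tau H}Pe^{-\tau H}$, and define the Hermitian operator

$$
O_i=\frac1{2\tau_0}\int_0^{\tau_0}du\sum_{(P,P')}P_i(u/2)\,P'_i(-u/2).
$$

The sum runs over $(X_A,X_B)$, $(X_B,X_A)$, $(Y_A,Y_B)$ and $(Y_B,Y_A)$. Under time ordering, $\Gamma_e$ and $\Gamma_e^\dagger$ insert $2\sqrt{t_At_B}\int_0^\beta O(s)ds$ at the even and odd ends of $e$, respectively.

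Take a real normalized eigenfunction $g$ of the lattice Laplacian, with $-\Delta g=\varepsilon g$ and $\varepsilon>0$. Put $O_g=\sum_ig_iO_i$, and choose $a_{ij}=g_j-g_i$ for even $i$ and odd $j$. Then $\sum a_{ij}(O_j-O_i)=\varepsilon O_g$ and $\sum a_{ij}^2=\varepsilon$. Inequality (10) becomes

$$
\int_0^\beta\langle\mathcal T\,O_g(s)O_g(0)\rangle\,ds\le\frac C{t^2\varepsilon},\tag{11}
$$

where $\mathcal T$ orders the four elementary factors separately.

*Step 3: removing the time ordering.* The $n$-fold commutator of $H$ with $P_i$ is supported within distance $n$ of $i$. Its norm is at most $n!\,C_0^n$, with $C_0$ depending only on $d$. Fix $\tau_0$ so that $2\tau_0C_0\le e^{-2}$. For $|\tau|,|\tau'|\le2\tau_0$, the commutator series then has exponential tails, and
$$\|[P_i(\tau),P_j'(\tau')]\|\le Ce^{-|i-j|}.$$

For $\tau_0\le s\le\beta-\tau_0$, the factors in (11) are already ordered. For $0\le s\le\tau_0$, reordering them costs at most $C\sum_{ij}|g_ig_j|e^{-|i-j|}\le C$. The remaining interval follows from the symmetry $s\to\beta-s$. Hence

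$$
\chi:=\int_0^\beta\langle O_g(s)O_g\rangle\,ds\le\frac C{t^2\varepsilon}.\tag{12}
$$

*Step 4: the double commutator.* Let $O_i^0$ be defined like $O_i$, with $H^0$ in place of $H$. It acts only on $i$ and its neighbors. It commutes with every $q_j$, and hence with $H^0$.

Write $H=H^0+H^1$ and $O_i=O_i^0+O_i^1$. The series of Step 3 shows that $O_i^1$ is of order $t$, with exponential tails. Using the Jacobi identity and $\sum g_i^2=1$, we obtain, in operator norm,

$$
[O_g,[H,O_g]]=\sum_e[O_g^0,[T_e,O_g^0]]+[H^0,[O_g^0,O_g^1]]+O(t^2).
$$

Each term $[O_i^0,[T_e,O_j^0]]$ has norm $O(t)$ and vanishes between two projectors $P_e$. By (6), its expectation is $O(t^2)$. The second term also has expectation $O(t^2)$, because $\langle[H^0,\cdot]\rangle=-\langle[H^1,\cdot]\rangle$ in a stationary state. Thus
$$\mathcal D:=\langle[O_g,[H,O_g]]\rangle\le Ct^2.$$
The Falk-Bruch inequality, in the form $\langle O_g^2\rangle\le\frac12\sqrt{\chi\mathcal D}+\chi/\beta$ [12], now gives

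$$
\langle O_g^2\rangle\le C\varepsilon^{-1/2}+C(\beta t^2\varepsilon)^{-1}.\tag{13}
$$

The powers of $t$ cancel in the first term.

*Step 5: return to $S^x$.* If $i$ and its neighbors are singly occupied, then $O_i^0$ acts as $zS_i^x$, where $z=\tau_0^{-1}\int_0^{\tau_0}e^{-u/2}du>0$. By (6), $\langle(O_i-zS_i^x)^2\rangle\le Ct^2$.

Sum (13) over a real orthonormal basis of the modes with $0<|k|<p$, and divide by $N$. The two terms give $Cp^{d-1}$ and $Cp^{d-2}/(\beta t^2)$. By Parseval's identity, the remainder $O_i-zS_i^x$ contributes at most $Ct^2$. This proves (9). ∎

#### 6. Counterflow versus density wave

A minimizer of $H_S$ can be ordered along $z$, which describes a DW. The next lemma excludes this for the bosons. Its finite-volume version is analogous to an inequality for spin models with loop representations [18]. To allow inequivalent components, we need it for *every* minimizer.

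**Lemma 5.** *Let $d\ge2$ and let $t>0$ be small. Every minimizer $\omega$ of $H_{\rm sym}$ satisfies*
$$|\omega(S_0^zS_r^z)|\le\omega(S_0^yS_r^y)\quad\text{for all }r.\tag{14}$$

*Proof.* Replace $|A\rangle,|B\rangle$ by
$$|1\rangle=(|A\rangle+|B\rangle)/\sqrt2,\qquad|2\rangle=-i(|A\rangle-|B\rangle)/\sqrt2 .$$
Equation (7) keeps its form, now with $s=1,2$ and $|\Phi\rangle=|1,1\rangle+|2,2\rangle$. Every nonzero off-diagonal element of $H_{\rm sym}$ therefore equals $-t$. We call the corresponding change of configuration a *move*. The case $r=0$ of (14) is trivial, and for $r\ne0$,

$$
S_0^yS_r^y+S_0^zS_r^z=\tfrac12|1,2\rangle\langle2,1|+\text{h.c.},\qquad
S_0^yS_r^y-S_0^zS_r^z=\tfrac12|1,1\rangle\langle2,2|+\text{h.c.}\tag{15}
$$

*Step 1: positivity along a chain of moves.* Let $x_0,\dots,x_n$ be configurations of a cube $W$, each obtained from the previous one by a move inside $W$. We show that
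$$\operatorname{Re}\omega(|x_n\rangle\langle x_0|)\ge0.\tag{16}$$
In this step, constants may also depend on $t$, $W$ and $n$.

Tile a large torus by translates $W_m$ of $W$. Consider a unit vector $\psi(y)=\sqrt{p(y)}\,e^{i\varphi(y)}$ of energy $E_{\rm sym}+\epsilon N$. The vector $\sqrt p$ has energy

$$
\mathcal E(p)=\sum_yp(y)H^0(y)-t\sum_{y\to y'}\sqrt{p(y)p(y')},
$$

where the last sum runs over moves. Since $E_{\rm sym}\le\mathcal E(p)\le E_{\rm sym}+\epsilon N$, subtracting the two energies gives

$$
\sum_{y\to y'}\sqrt{p(y)p(y')}\,\big|e^{i\varphi(y)}-e^{i\varphi(y')}\big|^2\le C\epsilon N.\tag{17}
$$

We next show that the intermediate configurations are rarely much less probable than the initial one. For a tile $m$ and a configuration $\zeta$ outside it, let $p_l$ and $\varphi_l$ be the values at $(x_l,\zeta)$. Fix $l$, and let $\pi_m$ interchange $x_l$ and $x_{l+1}$ in $W_m$. For $0<s\le1/10$ put
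$$p'=\prod_m(1-s+s\pi_m)\,p.$$

Divide the moves into classes according to their bond, and make the moves $x_l\leftrightarrow x_{l+1}$ in each $W_m$ a separate class. For each class, the sum of $\sqrt{p(y)p(y')}$ is a bounded, increasing, concave and homogeneous function of $p$. It is invariant under all but at most two of the $\pi_m$. By concavity, mixing with the other $\pi_m$ cannot decrease it. Each class therefore loses at most $Cs$.

The separate class of $W_m$ is invariant under every other $\pi_{m'}$, so it gains at least as much as it gains from $\pi_m$ alone. The diagonal energy changes by at most $CsN$. Thus $\mathcal E(p')\ge E_{\rm sym}$ implies

$$
\sum_{m,\zeta}\Big[\sqrt{p_lp_{l+1}+s(1-s)(p_l-p_{l+1})^2}-\sqrt{p_lp_{l+1}}\Big]\le C(s+\epsilon)N.
$$

If $p_{l+1}<sp_l$, the bracket is at least $0.3\sqrt s\,p_l$. Hence

$$
\sum_{m,\zeta:\ p_{l+1}<sp_l}p_l\le C\big(\sqrt s+\epsilon/\sqrt s\big)N.\tag{18}
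$$

For small $\eta>0$, define $s_0=\eta^2$ and $\sqrt{s_l}=\eta\,s_0\cdots s_{l-1}$. Call $(m,\zeta)$ good if $p_{l+1}\ge s_lp_l$ for all $l<n$.

If the first failure occurs at $l$, then $p_0\le p_l/(s_0\cdots s_{l-1})$. By (18), the sum of $p_0$ over the pairs that are not good is at most $(C\eta+C_\eta\epsilon)N$. On good pairs every $p_l$ is at least $s_0\cdots s_{n-1}p_0$, so (17) controls each successive phase difference. Together,
$$\sum_{m,\zeta}p_0\big|e^{i\varphi_0}-e^{i\varphi_n}\big|^2\le(C\eta+C_\eta\epsilon)N.$$
The Cauchy-Schwarz inequality then gives
$$\frac1N\sum_{m,\zeta}\sqrt{p_0p_n}\cos(\varphi_0-\varphi_n)\ge-(C\eta+C_\eta\epsilon)^{1/2}.$$

The restriction of $\omega$ to a cube of side $L$, viewed as a state on the torus, is a mixture of vectors whose mean $\epsilon$ tends to zero. Average the last inequality over this mixture, let $L\to\infty$, and then let $\eta\to0$. This proves (16).

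*Step 2: connectivity.* Let $W$ have side at least 3 and contain the sites $0$ and $r$. Suppose that a configuration has a hole in $W$.

A hole changes places with a neighboring 1 or 2 in one move. It changes places with a doublon through $|0,D\rangle\to|1,1\rangle\to|D,0\rangle$. At least two of the other sites carry the same label, so (Q4) shows that every rearrangement in $W$ is reachable. This is where $d\ge2$ is used.

In particular, we can interchange a 1 and a 2 at the sites $0$ and $r$. We can also turn two 1's into two 2's: bring them together, use $|1,1\rangle\to|0,D\rangle\to|2,2\rangle$, and rearrange back. By (16), both operators in (15) have expectation at least $-\frac12\,\omega(W\text{ contains no hole})$.

*Step 3: holes are present.* In a translation-invariant state without holes, (7) gives $|\omega(T_e)|\le Ct\,\omega(q^2)$, so the energy density is nonnegative. By Lemma 3 the minimal energy density is negative. Almost every ergodic component of $\omega$ therefore has a positive hole density. By the ergodic theorem, $\omega(W\text{ contains no hole})\to0$ as $W$ grows. This proves (14). ∎

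#### 7. Long-range order

**Lemma 6.** *Let $\omega$ be a minimizer of $H_S$ that satisfies (14) and is invariant under lattice symmetries and rotations about $z$. Then its measure $\nu$ satisfies $\nu(\{0\})\ge0.00076$ if $d=2$, and $\nu(\{0\})>0.011$ if $d\ge3$.*

*Proof.* For $d=2$, rotate one sublattice by $\pi$ about $z$. The result is translation invariant because $\omega$ is invariant under the global rotation, and it minimizes the Heisenberg energy. Its staggered correlation is
$$2\omega(S_0^xS_r^x)+(-1)^r\omega(S_0^zS_r^z)\le3\omega(S_0^xS_r^x).$$
Taking the spatial mean and using (Q3) proves the claim.

For $d\ge3$ we first extend the infrared bound to every minimizer. Reference [16] contains such an extension for $d=2$. Put $c_x=\omega(S_0^xS_r^x)$ and $c_z=-\omega(S_0^zS_r^z)$ for $|r|=1$. The Fourier transform of $\omega([S_0^x,[H_S,S_r^x]])$ is
$$D(k)=2d(c_x+c_z)[1+\gamma(k)].$$

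Let $u,v$ be real, even, finitely supported functions, and put $F_i=(u*S^x)_i$. Restrict $\omega$ to a large cube, viewed as a torus. For small $\eta$, perform the measurement with outcomes $y_i=\pm1$ and Kraus operators $\prod_i\sqrt{(1+\eta y_iF_i)/2}$.

In the $S^x$ basis, this multiplies a matrix element of $H_S$ by $1-\frac{\eta^2}8\sum_i(F_i-F_i')^2+O(\eta^4)$, where $F_i$ and $F_i'$ are the values in the two configurations. The mean energy per site thus increases by $\frac{\eta^2}8\int D\hat u^2dk+O(\eta^4)$.

For each outcome, apply (Q1) with $a=\eta\,v*y$, and average. The mean of $y_iS_j^x$ is $\eta\,\omega(F_iS_j^x)$, and the mean of $y_iy_j$ is $\delta_{ij}+O(\eta^2)$. Letting the cube grow and then $\eta\to0$ gives

$$
\int\varepsilon\,\hat u\hat v\,d\nu\le\int\Big(\frac18D\hat u^2+\frac12\varepsilon\hat v^2\Big)dk .
$$

This extends to all continuous even $\hat u,\hat v$. Optimizing their ratio at fixed product shows that $d\nu\le\frac12\sqrt{D/\varepsilon}\,dk$ away from $k=0$. The sum rule of Refs. [13,14] now gives

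$$
c_x=\int\gamma\,d\nu\le\nu(\{0\})+\tfrac12I_d\sqrt{c_x+c_z}.
$$

By (14), $c_z\le c_x$. Comparison with a product state gives $2c_x+c_z\ge1/4$, so $c_x\ge1/12$. With (Q2),
$$\nu(\{0\})\ge\sqrt{c_x}\,\big(\sqrt{c_x}-I_3/\sqrt2\big)>0.011.\qquad∎$$

*Proof of Theorem 1.* Part (c) follows from Lemma 2, since $\kappa\to\frac12-2dV>0$ and $\lambda\to0$ as $t,\delta\to0$.

(a) Suppose that the statement fails. Then there are $t_n\to0$ for which the bound is violated with arbitrarily small $\delta$ and arbitrarily large $L$.

At fixed $n$, every limit of these violating states as $\delta\to0$ and $L\to\infty$ is a minimizer of $H_{\rm sym}$. By Lemma 5, we can choose a violating state with $\delta_n\le t_n^3$ and $L_n\ge n$ that satisfies (14) up to an error $1/n$ for $|r|\le n$.

Let $\omega$ be a subsequential limit of the chosen states. By Lemma 3, it has only singly occupied sites and is a minimizer of $H_S$. It satisfies (14), and it inherits the symmetries required in Lemma 6. The measures $\nu_n$ converge weakly to $\nu_\omega$. For every small $p>0$, Lemma 4 gives

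$$
\nu_\omega(\{0\})\le\liminf_n\nu_n(\{|k|<p\})\le\tfrac12\liminf_nO_{\rm SCF}+Cp^{d-1}.\tag{19}
$$

Let $p\to0$. By Lemma 6, $\liminf O_{\rm SCF}$ is at least $0.00152$ for $d=2$ and at least $0.022$ for $d\ge3$. This contradicts the choice of the states.

(b) We use the trial state of Ref. [22]. With $M=\sum_iS_i^x$, the vector $M\Psi$ lies in the sectors $v=\pm(1,-1)$. Their lowest energies are equal by particle-hole symmetry. Hence $\Delta_f\langle M^2\rangle\le\langle[M,[H,M]]\rangle\le CN$. Since $\langle M^2\rangle=N^2O_{\rm SCF}/2$, the upper bound follows from (a). The lower bound follows from Lemma 1.

(d) Since $m_{A}=q/2+S^z$ and $m_B=q/2-S^z$, it suffices to treat $S^z$ and $q$.

Any infinite-volume limit of the ground states is a minimizer of $H_{\rm sym}$. Rotate each ergodic component about $z$ so that its mean $S^y$ vanishes. By ergodicity, the spatial mean of its $S^y$ correlation is zero. By Lemma 5, so is the spatial mean of the modulus of its $S^z$ correlation. The limiting spectral measure of $S^z$ therefore has no atoms. By compactness of the Brillouin zone, the largest finite-volume atom tends to zero.

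For $q$ we use the argument of Kubo and Kishi [23]. Replace $q$ by $q-a$ in $H^0$, apply the Trotter formula, and decouple $H^0$ with a Gaussian field $\varphi$ through factors $e^{i\varphi\cdot(q-a)}$. The traces over $A$ and $B$ are equal, and they are real by particle-hole symmetry. Their product is nonnegative, while $a$ enters only through a phase. The partition function is thus largest at $a=0$.

It follows that the susceptibility of each normalized mode of $q$ is at most $(1-2dV)^{-1}\le2$. Its double commutator is bounded, so the Falk-Bruch inequality bounds its variance by $C$. The structure factor of $q$ is therefore $O(1/N)$, uniformly in $k$. ∎

### B. Positive temperature and attractive interactions

For $d\ge3$, the order persists up to a fixed fraction of the superexchange energy.

**Theorem 2.** *Let $d\ge3$ and $0\le V<1/(4d)$. There are $t_0,\vartheta,L_0>0$ such that the Gibbs state of $H_{\rm sym}$ satisfies $O_{\rm SCF}\ge0.02$ and (3) whenever $0<t<t_0$, $\beta^{-1}\le\vartheta t^2$, and $L\ge L_0$ is even.*

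*Proof.* Lemma 2 gives (3). In the basis of Lemma 5, both $e^{-\beta H_{\rm sym}}$ and the operators (15) have nonnegative entries. Thus (14) holds in every Gibbs state.

If the bound on $O_{\rm SCF}$ failed, it would fail along a sequence with $t\to0$, $\beta t^2\to\infty$ and $L\to\infty$. By Lemma 3, a subsequential limit satisfies the hypotheses of Lemma 6. Lemma 4 again gives (19), which is a contradiction. ∎

A particle-hole transformation of component $B$ alone reverses the signs of $U_C$ and $V_C$. It interchanges $C_{\rm SCF}$ with $C_{\rm PSF}$, and $\Delta_f$ with $\Delta_p$. Theorems 1 and 2 therefore also establish a PSF at strong intercomponent attraction. There the pairs condense although neither component does.

## IV. CONCLUSIONS

We have proved that the half-filled hard-core two-component EBHM has an SCF phase in every dimension $d\ge2$. Its gaps and correlations follow the pattern found numerically on the chain in Ref. [9], with true long-range order in place of algebraic decay. For the SCF in the hard-core limit, this confirms the expectation of that work that the phase persists in two dimensions. The bounds are uniform in the volume and hold on an open set of parameters.

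The result has several limits. The thresholds $t_0$, $\delta$ and $\vartheta$ are not computed. We expect $\delta$ to be small, because unequal hoppings favor the DW at second order [5,6]. DW order is excluded only in the symmetric model, and the case $d=2$ depends on the computer-assisted input (Q3). Finite $U_A$ and $U_B$ destroy the reflection structure (4), and the exciton parameters of Ref. [8] lie outside our regime. On the chain, Lemma 2 proves the Mott gaps and exponential decay, but we have not proved the algebraic counterflow order reported in Ref. [9].
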